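\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bth}{\boldsymbol{\theta}}

\begin{document}

\title[The cubic moment and crossings of geodesics]
{The cubic moment of Hecke--Maass cusp forms \\ and crossings of geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In this paper, we give a short proof of Huang's theorem that the smooth cubic moment of a Hecke--Maass cusp form with eigenvalue $\lambda$ is $O(\lambda^{-\delta})$ for every $\delta<1/24$. In fact, the argument reaches $\delta=1/24$ and does not need the Hecke operators. It uses neither $L$-functions nor stationary phase. Its ingredients are the raising and lowering operators, integration by parts, and an elementary inequality of Loomis--Whitney type for two families of geodesics crossing at a fixed angle.
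\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Cubic moment of Hecke--Maass cusp forms}

Berry's random wave model \cite{Berry} predicts that, on a surface with chaotic geodesic flow, the values of a high energy eigenfunction are distributed like a centered Gaussian variable. The odd moments should therefore tend to zero, and the third is the first one for which this is not obvious.

Let $\Gamma=\PSL(2,\mathbb Z)$, and let $\mathbb X=\Gamma\backslash\mathbb H$ be the modular surface, with measure $\dd x\,\dd y/y^2$ and Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$. Huang \cite[Theorem 1.1]{Huang} proved that the cubic moment of a Hecke--Maass cusp form with eigenvalue $\lambda$, taken against a fixed test function, is $O(\lambda^{-\delta})$ for every $\delta<1/24$. We prove his theorem in the following form.

\begin{theorem}\label{thm:main}
  Let $\psi\in C_c^\infty(\mathbb X)$. If $\phi$ is a Maass cusp form on $\mathbb X$ with $\|\phi\|_2=1$ and $\Delta\phi=\lambda\phi$, $\lambda\geq1$, then
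  \[
    \int_{\mathbb X}\psi(z)\phi(z)^3\,\frac{\dd x\,\dd y}{y^2}\ll_\psi \lambda^{-1/24}.
  \]
\end{theorem}

The moment without a test function was treated by Watson \cite[Theorem 5]{Watson}, using his triple product formula and subconvexity. Huang's proof also starts from Watson's formula. Its core is a first moment estimate for $\GL(3)\times\GL(2)$ $L$-functions in short intervals, which requires the Kuznetsov and Voronoi formulas and a long stationary phase analysis. Guo \cite[Theorem 1.12]{Guo} later obtained the bound $\lambda^{-1/12+\varepsilon}$ for mixed cubic products, again through $L$-functions.

The closest earlier work is that of Wang--Zhang \cite{WZ}, who showed that the decay is caused by curvature and needs no arithmetic. They proved the bound $\lambda^{-1/12}$, in our normalization, on any surface whose curvature does not vanish on the support of $\psi$. They use Sogge's parametrix, stationary phase at a Fermat point, and an identity relating the resulting phase to the curvature. The trilinear oscillatory integral that remains is bounded by a second stationary phase argument and the two-sided fold theorem of Pan--Sogge. Our proof needs none of these tools. It takes for granted only basic facts about $\PSL(2,\mathbb R)$ and the decay of cusp forms at the cusp.

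\begin{remark}
  What is new here is the proof. The theorem of Wang--Zhang is stronger and more general than Theorem \ref{thm:main}, and we do not recover it. Nor do we reprove the other results of \cite{Huang}, such as the bounds for $L$-functions.
\end{remark}

\begin{remark}
  The proof applies without change to cusp forms for any lattice in $\PSL(2,\mathbb R)$, and in particular to eigenfunctions on compact hyperbolic surfaces.
\end{remark}

\subsection{Moments of microlocal lifts}

Let $G=\PSL(2,\mathbb R)$. We regard an element $Z$ of its Lie algebra as the vector field $Zf(g)=\frac{\dd}{\dd t}f(ge^{tZ})|_{t=0}$, and we put
\[
  X_\theta=\frac12\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.
\]
If $G$ is viewed as the unit tangent bundle of $\mathbb H$, then the flow of $X_\theta$ carries a vector along the geodesic that makes the angle $\theta$ with it. We call two directions $\theta_1,\theta_2$ \emph{transverse} if $|\sin(\theta_1-\theta_2)|\geq1/2$.

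Let $\phi_n$, $n\in\mathbb Z$, be the normalized form of weight $2n$ on $\Gamma\backslash G$ obtained by raising or lowering $\phi=\phi_0$ (see \S\ref{subsec:forms}). Throughout the paper,
\[
  N=\lambda^{1/4}.
\]
A \emph{profile} is a smooth function $w:\mathbb R\to\mathbb C$, supported in $|x|\ll1$, with $w^{(k)}\ll_k1$ for all $k\geq0$. It may depend on $N$ and $\theta$, but these bounds may not. A \emph{lift in the direction $\theta$} is a function
\begin{equation}\label{eqn:lift}
  F=F_{w,\theta}=N^{-1/2}\sum_{n\in\mathbb Z}w\Big(\frac nN\Big)e^{-in\theta}\phi_n,
\end{equation}
where $w$ is a profile. Theorem \ref{thm:main} rests on two estimates, of which the first is purely geometric and is used to prove the second.

\begin{theorem}\label{thm:crossing}
  Let $\theta_1,\theta_2$ be transverse, and let $f_1,f_2\in C_c^\infty(G)$ be real valued. Then, with an absolute implied constant,
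  \[
    \vol\{g\in G: f_1(g)\geq1,\ f_2(g)\geq1\}
    \ll \|X_{\theta_1}f_1\|_1^{2/3}\,\|X_{\theta_2}f_2\|_1^{2/3}.
  \]
\end{theorem}

\begin{theorem}\label{thm:mixed}
  Let $F_1,F_2$ be lifts in transverse directions, and let $\Omega\subset G$ be compact. Then
  \[
    \int_\Omega|F_1F_2|^{3/2}\,\dd g\ll_\Omega N^{1/3}.
  \]
\end{theorem}

Here is how the pieces fit together. The form $\phi$ is $N^{1/2}$ times an average of lifts over all directions. So the cubic moment is $N^{3/2}$ times an average of integrals $\int\psi F_1F_2F_3$. Integration by parts essentially confines the three directions to within $1/N$ of an equilateral configuration, which gains $N^{-2}$. This is the only cancellation we need. In such a configuration the directions are pairwise transverse, so we may take absolute values and apply Theorem \ref{thm:mixed}. The outcome is $N^{3/2-2+1/3}=\lambda^{-1/24}$.

The ingredients have well known sources. The sums \eqref{eqn:lift} are smoothed versions of those used by Wolpert \cite{Wolpert} and Lindenstrauss \cite{Lindenstrauss} to realize Zelditch's microlocal lift \cite{Zelditch}; compare the microlocalized vectors of Nelson--Venkatesh \cite{NV}. The idea of bounding a triple product by passing to other vectors in the same representations is due to Bernstein--Reznikov \cite{BR}. The equilateral configuration is also central in \cite{WZ}. Theorem \ref{thm:crossing} is an $L^p$-improving inequality of the kind studied by Tao--Wright \cite{TW}. It is the analogue for $G$ of the Loomis--Whitney inequality in the Heisenberg group \cite{FOP,FP}, and we prove it by Christ's method of refinements \cite{Christ}.

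\subsection{Plan for this paper}
In \S\ref{sec:prelim} we compute the derivatives of a lift and bound its size. Theorems \ref{thm:crossing} and \ref{thm:mixed} are proved in \S\ref{sec:crossing} and \S\ref{sec:mixed}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:cubic}.

\medskip
\textbf{Notation.}
Implied constants may depend on $\psi$, on fixed compact sets, and on the bounds for the profiles, but never on $\phi$, $N$ or the directions. The Haar measure $\dd g$ is both left and right invariant. We normalize it so that the measure on $\Gamma\backslash G$ projects to $\dd x\,\dd y/y^2$ under $g\mapsto gi$. Functions on $\mathbb X$ are also regarded as functions on $\Gamma\backslash G$ and on $G$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphic forms}\label{subsec:forms}

We recall the standard construction of the $\phi_n$ (see e.g.\ \cite[Chapter 2]{Bump}). Put
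\[
  X=X_0,\qquad Y=X_{\pi/2},\qquad
  \Theta=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E^\pm=X\pm iY.
\]
Then $[X,Y]=\Theta$, $[\Theta,E^\pm]=\pm iE^\pm$, and
\begin{equation}\label{eqn:Xtheta}
  X_\theta=\tfrac12\big(e^{-i\theta}E^++e^{i\theta}E^-\big).
\end{equation}
Conjugation by the compact group $K=\exp(\mathbb R\Theta)$ fixes $\Theta$ and shifts the index of $X_\theta$ by an arbitrary constant.

The Casimir operator $X^2+Y^2-\Theta^2$ commutes with $X,Y,\Theta$ and acts as $-\Delta$ on functions on $\mathbb H$. Suppose that $f$ is obtained from $\phi$ by applying the operators $E^\pm$ finitely many times, and that $\Theta f=inf$. Then
\begin{equation}\label{eqn:EE}
  E^\mp E^\pm f=(X^2+Y^2\pm i\Theta)f=-\big(\lambda+n(n\pm1)\big)f.
\end{equation}
All such $f$ decay rapidly at the cusp, so integration by parts on $\Gamma\backslash G$ gives $\|E^\pm f\|_2^2=(\lambda+n(n\pm1))\|f\|_2^2$. Starting from $\phi_0=\phi$, define $\phi_n$ by
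\begin{equation}\label{eqn:ladder}
  E^\pm\phi_n=i\sqrt{\lambda+n(n\pm1)}\;\phi_{n\pm1},
\end{equation}
using the upper sign for $n\geq0$ and the lower sign for $n\leq0$. By \eqref{eqn:EE}, the relation \eqref{eqn:ladder} then holds for both signs and all $n$. We have $\|\phi_n\|_2=1$ and $\Theta\phi_n=in\phi_n$, so the $\phi_n$ are orthonormal in $L^2(\Gamma\backslash G)$. Hence, for any lift $F=F_{w,\theta}$ and any compact $\Omega\subset G$,
\begin{equation}\label{eqn:L2}
  \int_\Omega|F|^2\,\dd g\ll_\Omega\int_{\Gamma\backslash G}|F|^2\,\dd g
  =\frac1N\sum_n\Big|w\Big(\frac nN\Big)\Big|^2\ll1.
\end{equation}

\subsection{Derivatives of lifts}

Given a lift $F$, we write $\widetilde F$ for a lift in the same direction, not necessarily the same one each time, whose profile has bounds depending only on those for the profile of $F$.

\begin{lemma}\label{lemma:derivatives}
  Let $F$ be a lift in the direction $\theta$. Then
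  \begin{equation}\label{eqn:E+}
    E^+F=iN^2e^{i\theta}F+N\widetilde F,
  \end{equation}
  and
  \begin{equation}\label{eqn:frame}
    X_\theta F=iN^2F+\widetilde F,\qquad
    X_{\theta+\pi/2}F=N\widetilde F,\qquad
    \Theta F=N\widetilde F.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $F=F_{w,\theta}$. The last formula holds with the profile $ixw(x)$. For the others, we apply \eqref{eqn:ladder} with $\lambda=N^4$ and shift the index of summation, getting
  \[
    E^\pm F=iN^2e^{\pm i\theta}\,N^{-1/2}\sum_nW\Big(\frac nN,\pm\frac1N\Big)e^{-in\theta}\phi_n,
  \]
  where
  \[
    W(x,h)=w(x-h)\sqrt{1+h^2x(x-h)}.
  \]
  For $|h|\leq1$ the quantity under the root is at least $3/4$. So in this range $W$ is supported in $|x|\ll1$, and each of its partial derivatives is $O(1)$. Taylor's formula in $h$ gives
  \[
    N^2W(x,\pm1/N)=N^2w(x)\mp Nw'(x)+w_\pm(x),
  \]
  where $w_\pm(x)=\int_0^1(1-t)(\partial_h^2W)(x,\pm t/N)\,\dd t$ is a profile. Thus
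  \[
    e^{\mp i\theta}E^\pm F=iN^2F\mp iNF_{w',\theta}+iF_{w_\pm,\theta}.
  \]
  The upper sign gives \eqref{eqn:E+}. By \eqref{eqn:Xtheta}, the sum of the two left-hand sides is $2X_\theta F$ and their difference is $2iX_{\theta+\pi/2}F$. The terms of order $N$ cancel in the sum, and those of order $N^2$ cancel in the difference. This proves \eqref{eqn:frame}.
\end{proof}

For a real vector field $Z$ we have $Z|F|^2=2\Re(\overline F\,ZF)$, to which the term $iN^2F$ in \eqref{eqn:frame} contributes nothing. Therefore
\begin{equation}\label{eqn:density}
  \big|Z|F|^2\big|\leq L_Z\big(|F|^2+|\widetilde F|^2\big),\qquad
  L_Z=\begin{cases}1,&Z=X_\theta,\\ N,&Z=X_{\theta+\pi/2}\text{ or }\Theta.\end{cases}
\end{equation}

\subsection{A pointwise bound}

\begin{lemma}\label{lemma:sup}
  Let $F$ be a lift, and let $\Omega\subset G$ be compact. Then $\sup_\Omega|F|\ll_\Omega N$.
\end{lemma}

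\begin{proof}
  Let $\theta$ be the direction of $F$. There is an absolute constant $\eta>0$ such that the map
  \[
    \kappa(t_1,t_2,t_3)=e^{t_1X_\theta}e^{t_2X_{\theta+\pi/2}}e^{t_3\Theta}
  \]
  is injective on $[0,\eta]^3$, with Jacobian $\asymp1$ and image in a fixed compact set. This follows from the inverse function theorem when $\theta=0$, and by conjugation under $K$ in general.

  Any smooth $f$ on $[0,\eta]$ satisfies $|f(0)|\leq\int_0^\eta(\eta^{-1}|f|+|f'|)$. So \eqref{eqn:density} gives
  \[
    |F(g)|^2\ll L_Z\int_0^\eta\big(|F|^2+|\widetilde F|^2\big)(ge^{tZ})\,\dd t.
  \]
  We use this with $Z=X_\theta$, then apply it to the two resulting lifts with $Z=X_{\theta+\pi/2}$, and then to the four resulting lifts with $Z=\Theta$. We obtain
  \[
    |F(g)|^2\ll N^2\sum_{\widetilde F}\int_{[0,\eta]^3}\big|\widetilde F\big(g\kappa(t_1,t_2,t_3)\big)\big|^2\,\dd t_1\,\dd t_2\,\dd t_3,
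  \]
  where the sum has eight terms. For $g\in\Omega$, each integral is $O_\Omega(1)$ by \eqref{eqn:L2}.
\end{proof}

\section{Crossings of geodesics}\label{sec:crossing}

This section contains the proof of Theorem \ref{thm:crossing}. Let $\theta_1,\theta_2$ be transverse, and write $a_t=\exp(tX_{\theta_1})$ and $b_t=\exp(tX_{\theta_2})$.

\subsection{A change of variables}

The next lemma says that three alternating steps along the two flows sweep out positive volume. This is where curvature enters, since in the Euclidean plane the corresponding flows commute.

\begin{lemma}\label{lemma:Euler}
  For any Borel function $f\geq0$ on $G$, we have
  \[
    \int_{\mathbb R^3}f(a_rb_sa_t)\,|s|\,\dd r\,\dd s\,\dd t\ll\int_Gf\,\dd g.
  \]
\end{lemma}

\begin{proof}
  After a conjugation we may assume that $\theta_1=0$ and $\theta_2=\theta$, with $|\sin\theta|\geq1/2$. Then $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$ and $b_s=\cosh(s/2)I+2\sinh(s/2)X_\theta$. So the entries of $g=a_rb_sa_t$ satisfy
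  \begin{gather*}
    g_{11}=e^{(r+t)/2}\Big(\cosh\frac s2+\cos\theta\sinh\frac s2\Big)>0,\\
    g_{12}=e^{(r-t)/2}\sin\theta\sinh\frac s2,\qquad
    g_{12}g_{21}=\sin^2\theta\sinh^2\frac s2.
  \end{gather*}
  The condition $g_{11}>0$ fixes the matrix representing $g\in G$. The product $g_{12}g_{21}$ and the sign of $g_{12}$ determine $s$. If $s\neq0$, then $g_{11}$ and $g_{12}$ determine $r$ and $t$. Hence $(r,s,t)\mapsto g$ is injective on $s\neq0$. Up to a constant factor, the Haar measure on its image is
  \[
    \frac{\dd g_{11}\,\dd g_{12}\,\dd g_{21}}{g_{11}}
    =\Big|\frac{\dd g_{11}}{g_{11}}\wedge\frac{\dd g_{12}}{g_{12}}\wedge\dd(g_{12}g_{21})\Big|
    =\frac{\sin^2\theta}{4}\,|\sinh s|\,\dd r\,\dd s\,\dd t.
  \]
  Since $|\sinh s|\geq|s|$, the lemma follows.
\end{proof}

\subsection{Applying the method of refinements}

Let $S_0$ be the compact set on which $f_1\geq1$ and $f_2\geq1$. We may assume that $m=\vol(S_0)>0$. For $j=1,2$, put
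\[
  u_j=|X_{\theta_j}f_j|,\qquad
  A_jf(g)=\int_{\mathbb R}f\big(g\exp(tX_{\theta_j})\big)\,\dd t.
\]
Every orbit of $X_{\theta_j}$ in $G$ leaves the support of $f_j$. So $A_ju_j\geq1$ on $S_0$, by the fundamental theorem of calculus. In particular $\|u_j\|_1>0$, and we set
\[
  \alpha_j=\frac{m}{4\|u_j\|_1}.
\]

To \emph{refine} a Borel set $S\subseteq S_0$ along $X_{\theta_j}$ means to remove from it the set
\[
  B=\{g\in S: A_j\mathbf 1_S(g)<\alpha_j\}.
\]
Since $A_j\mathbf 1_S$ is constant on each orbit, we have $A_j\mathbf 1_B\leq\alpha_j$ everywhere. By Fubini's theorem and the right invariance of $\dd g$,
\[
  \vol(B)\leq\int_G\mathbf 1_B\,A_ju_j\,\dd g
  =\int_Gu_j\,A_j\mathbf 1_B\,\dd g\leq\alpha_j\|u_j\|_1=\frac m4.
\]

Refine $S_0$ along $X_{\theta_1}$, then along $X_{\theta_2}$, and then along $X_{\theta_1}$ again. This gives sets $S_0\supseteq S_1\supseteq S_2\supseteq S_3$ with $\vol(S_3)\geq m/4$, so we can pick $g\in S_3$. By construction:
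\begin{itemize}
  \item[(i)] the set of $r$ with $ga_r\in S_2$ has measure at least $\alpha_1$;
  \item[(ii)] for each such $r$, the set of $s$ with $ga_rb_s\in S_1$ has measure at least $\alpha_2$;
  \item[(iii)] for each such $(r,s)$, the set of $t$ with $ga_rb_sa_t\in S_0$ has measure at least $\alpha_1$.
\end{itemize}
The integral of $|s|$ over a set of measure at least $\alpha_2$ is at least $\alpha_2^2/4$. Hence Lemma \ref{lemma:Euler}, applied to the indicator function of $g^{-1}S_0$, gives
\[
  m\gg\alpha_1^2\alpha_2^2=\frac{m^4}{4^4\,\|u_1\|_1^2\,\|u_2\|_1^2}.
\]
Thus $m^3\ll\|u_1\|_1^2\|u_2\|_1^2$, which is Theorem \ref{thm:crossing}. \qed

\section{Mixed moment of microlocal lifts}\label{sec:mixed}

We now prove Theorem \ref{thm:mixed}. Let $\theta_j$ be the direction of $F_j$. Fix a nonnegative $\chi\in C_c^\infty(G)$ equal to $1$ on $\Omega$, and put $\rho_j=\chi|F_j|^2$. By Lemma \ref{lemma:sup}, we have $0\leq\rho_j\leq M$ for some $M\ll N^2$. By \eqref{eqn:density} and \eqref{eqn:L2}, we have $\|X_{\theta_j}\rho_j\|_1\ll1$. So for any $v_1,v_2>0$, Theorem \ref{thm:crossing} with $f_j=\rho_j/v_j$ gives
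\[
  \vol\{\rho_1\geq v_1,\ \rho_2\geq v_2\}\ll(v_1v_2)^{-2/3}.
\]
Writing $\rho_j^{3/4}=\frac34\int_0^{\rho_j}v^{-1/4}\,\dd v$, we conclude that
\begin{align*}
  \int_\Omega|F_1F_2|^{3/2}\,\dd g\leq\int_G(\rho_1\rho_2)^{3/4}\,\dd g
  &=\frac9{16}\int_0^M\!\!\int_0^M\frac{\vol\{\rho_1\geq v_1,\ \rho_2\geq v_2\}}{(v_1v_2)^{1/4}}\,\dd v_1\,\dd v_2\\
  &\ll\Big(\int_0^Mv^{-11/12}\,\dd v\Big)^2\ll M^{1/6}\ll N^{1/3}.
\end{align*}
This proves Theorem \ref{thm:mixed}. \qed

\section{Cubic moment of Hecke--Maass cusp forms}\label{sec:cubic}

Fix $w\in C_c^\infty(\mathbb R)$ with $w(0)=1$. Every lift below arises from some $F_{w,\theta}$ by a bounded number of applications of Lemma \ref{lemma:derivatives}, so the bounds for all the profiles are uniform. By \eqref{eqn:lift},
\[
  \phi=\frac{N^{1/2}}{2\pi}\int_0^{2\pi}F_{w,\theta}\,\dd\theta.
\]
Hence, writing $\bth=(\theta_1,\theta_2,\theta_3)$, we have
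\begin{equation}\label{eqn:average}
  \int_{\mathbb X}\psi\phi^3\,\frac{\dd x\,\dd y}{y^2}
  =\frac{N^{3/2}}{(2\pi)^3}\int_{[0,2\pi]^3}\mathcal J(\bth)\,\dd\bth,
\end{equation}
where
\[
  \mathcal J(\bth)=\int_{\Gamma\backslash G}\psi\,F_{w,\theta_1}F_{w,\theta_2}F_{w,\theta_3}\,\dd g.
\]
Fix a compact set $\Omega\subset G$ whose image in $\Gamma\backslash G$ contains the support of $\psi$, and put
\[
  \sigma=e^{i\theta_1}+e^{i\theta_2}+e^{i\theta_3}.
\]

\subsection{Integration by parts}

Let $\Psi\in C_c^\infty(\Gamma\backslash G)$, and let $F_j$ be any lift in the direction $\theta_j$. The integral of $E^+(\Psi F_1F_2F_3)$ over $\Gamma\backslash G$ vanishes. By the Leibniz rule and \eqref{eqn:E+}, this means that
\begin{multline*}
  -iN\sigma\int_{\Gamma\backslash G}\Psi F_1F_2F_3\,\dd g
  =\int_{\Gamma\backslash G}\frac{E^+\Psi}{N}\,F_1F_2F_3\,\dd g\\
  +\int_{\Gamma\backslash G}\Psi\big(\widetilde F_1F_2F_3+F_1\widetilde F_2F_3+F_1F_2\widetilde F_3\big)\,\dd g.
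\end{multline*}
The right-hand side is a sum of four integrals of the same shape as the one on the left. Using the identity three times, we write $(-iN\sigma)^3\mathcal J(\bth)$ as a sum of $4^3$ such integrals. Their test functions are $N^{-k}(E^+)^k\psi$ with $0\leq k\leq3$, which are $O(1)$ and are supported in the image of $\Omega$. Combining this with the trivial bound for $\mathcal J(\bth)$, we get
\begin{equation}\label{eqn:J}
  \mathcal J(\bth)\ll(1+N|\sigma|)^{-3}\max\int_\Omega|F_1F_2F_3|\,\dd g,
\end{equation}
where the maximum is over $O(1)$ triples of lifts in the directions $\theta_1,\theta_2,\theta_3$.

\subsection{Estimate of $\mathcal J(\bth)$ for $|\sigma|>1/5$}

We bound $F_1$ by Lemma \ref{lemma:sup}, and $F_2F_3$ by the Cauchy--Schwarz inequality and \eqref{eqn:L2}. This gives $\int_\Omega|F_1F_2F_3|\,\dd g\ll N$. So by \eqref{eqn:J},
\begin{equation}\label{eqn:far}
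  \int_{|\sigma|>1/5}|\mathcal J(\bth)|\,\dd\bth\ll N^{-2}.
\end{equation}

\subsection{Estimate of $\mathcal J(\bth)$ for $|\sigma|\leq1/5$}

If $\{j,k,l\}=\{1,2,3\}$, then $e^{i\theta_j}+e^{i\theta_k}=\sigma-e^{i\theta_l}$, and so
\begin{equation}\label{eqn:angles}
  |1+2\cos(\theta_j-\theta_k)|=\big||\sigma-e^{i\theta_l}|^2-1\big|\leq3|\sigma|.
\end{equation}
In particular $|\cos(\theta_j-\theta_k)|\leq4/5$, so the three directions are pairwise transverse. By the arithmetic--geometric mean inequality and Theorem \ref{thm:mixed},
\[
  \int_\Omega|F_1F_2F_3|\,\dd g\leq\frac13\sum_{j<k}\int_\Omega|F_jF_k|^{3/2}\,\dd g\ll N^{1/3}.
\]
It also follows from \eqref{eqn:angles} that $\theta_2-\theta_1$ and $\theta_3-\theta_1$ lie within $O(|\sigma|)$ of $\pm2\pi/3$ modulo $2\pi$. Hence, for any $\tau>0$, the set of $\bth$ with $|\sigma|\leq\min(\tau,1/5)$ has measure $O(\tau^2)$. We split the range according to $2^\nu\leq1+N|\sigma|<2^{\nu+1}$ and use \eqref{eqn:J}, getting
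\begin{equation}\label{eqn:near}
  \int_{|\sigma|\leq1/5}|\mathcal J(\bth)|\,\dd\bth
  \ll N^{1/3}\sum_{\nu\geq0}2^{-3\nu}\Big(\frac{2^\nu}N\Big)^2\ll N^{-5/3}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Inserting \eqref{eqn:far} and \eqref{eqn:near} into \eqref{eqn:average}, we obtain
\[
  \int_{\mathbb X}\psi\phi^3\,\frac{\dd x\,\dd y}{y^2}
  \ll N^{3/2}\big(N^{-2}+N^{-5/3}\big)\ll N^{-1/6}=\lambda^{-1/24},
\]
as claimed. \qed

\end{document}
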